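\documentclass{amsart}

\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{amsfonts,amssymb,amsmath}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{innercustomthm}{Theorem}
\newenvironment{customthm}[1]
  {\renewcommand\theinnercustomthm{#1}\innercustomthm}
  {\endinnercustomthm}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PD}{\operatorname{PD}}
\newcommand{\lf}{\mathrm{lf}}
\newcommand{\cs}{\mathrm{cs}}
\newcommand{\wt}[1]{\widetilde{#1}}

\begin{document}

\title{The twisted Milnor pairing of a fibered 3-manifold: a short proof}
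\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Conway and Nagel expressed the twisted Milnor pairing of a closed fibered $3$-manifold through the monodromy and the twisted intersection form of the fiber.
We derive their formula from one application of the Leibniz rule, to the upper half of the fundamental cycle of the infinite cyclic cover.
The same computation shows that the pairing exists.
The argument needs no derived limits, no cross products and no duality theorem for non-compact manifolds.
\end{abstract}
\maketitle

\section{Introduction}

In 1968, Milnor showed that the infinite cyclic cover of a knot exterior satisfies the duality of a surface, and used the resulting pairing to define signatures of knots~\cite{Milnor}.
Kirk and Livingston introduced a version with coefficients in a unitary representation in their study of Casson--Gordon invariants~\cite[Section 7]{KL}.
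Conway and Nagel then determined this twisted pairing for fibered $3$-manifolds~\cite{CN}.
The purpose of this note is to give a simpler proof of their theorem.

\subsection{The formula}
Let $\F$ be a field with involution, let $X$ be a closed $3$-manifold that fibers over $S^1$, and let $M$ be a unitary representation of $\pi_1(X)$ over $\F$.
The \emph{twisted Milnor pairing} is an $\F$-valued form $\mu_{X,M}$ on the homology $H_1(X^\infty;M)$ of the infinite cyclic cover, on which the deck group $\langle t\rangle$ acts.
The homology $H_1(\Sigma;M)$ of the fiber carries the twisted intersection form $\lambda_{\Sigma,M}$ and an automorphism $\varphi_M$ induced by the monodromy.
Inclusion gives an isomorphism $\iota\colon H_1(\Sigma;M)\to H_1(X^\infty;M)$.
All of these objects are defined in Section~\ref{sec:Prelim}.

\begin{customthm}{\ref{thm:Main}}[Conway--Nagel]
Let $X$ be a closed fibered $3$-manifold with fiber $\Sigma$ and monodromy $\varphi$, and let $M$ be a unitary representation of $\pi_1(X)$.
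Then $\mu_{X,M}$ is defined, and for all $x,y\in H_1(\Sigma;M)$ and $k,l\in\Z$,
\[ \mu_{X,M}\big(t^k\iota(x),t^l\iota(y)\big)=\lambda_{\Sigma,M}\big(\varphi_M^{-k}(x),\varphi_M^{-l}(y)\big). \]
\end{customthm}

The case $l=0$ is the statement in the introduction of~\cite{CN}, and the case $k=0$ is~\cite[Theorem 5.9]{CN}.
There, $H_1(X^\infty;M)$ is assumed to be $\F[t^{\pm1}]$-torsion.
This is automatic, because $H_1(\Sigma;M)$ has finite dimension.

\subsection{The method}
The Milnor pairing is obtained by inverting the two maps
\[ H^1(X^\infty;M)\xrightarrow{\ \cap[X^\infty]\ }H_2^{\lf}(X^\infty;M)\xrightarrow{\ \beta\ }H_1(X^\infty;M), \]
where $\beta$ is the connecting map associated with the two ends of $X^\infty$.
The proof in~\cite{CN} inverts them one at a time.
For $\beta$, it uses an acyclicity theorem, proved with the Mittag-Leffler condition and $\lim^1$~\cite[Proposition 4.14]{CN}.
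For the cap product, it uses twisted locally finite Poincar\'e duality~\cite[Proposition 4.17]{CN}.
It then develops twisted cross products, and their relation to cap products, in order to compute the two inverses~\cite[Section 5]{CN}.

We compute the composite in the forward direction instead.
The upper half of the fundamental cycle of $X^\infty$ is bounded by the fiber, so the Leibniz rule identifies the composite with $\cap[\Sigma]$.
This shows at once that it is invertible and what its inverse is.
None of the three ingredients above is needed.
Apart from homotopy invariance, the only theorem we use is Poincar\'e duality for the closed surface $\Sigma$.

\subsection{Relation to earlier work}
The idea of describing Milnor duality by a hypersurface is classical, and we claim no novelty for it.
The use of the two ends goes back to Milnor~\cite[Section 4]{Milnor}.
With constant coefficients, Kawauchi formulated the duality as a cap product with the class of a dual hypersurface~\cite{Kaw75,Kaw77}; Lemma~\ref{lem:Cut} is a twisted chain-level form of that description.
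Neumann studied cup products evaluated on such a hypersurface, with Hermitian local coefficients~\cite{Neumann}, and Nosaka related cup products evaluated on a Seifert surface to the pairing of Kirk and Livingston~\cite{Nosaka}.
The definition by locally finite homology is due to Litherland~\cite{Litherland} in the untwisted case and to Conway and Nagel in general.
The latter also cut a chain in half, namely the cylinder over a $1$-cycle~\cite[Lemma 5.6]{CN}.
For the untwisted Blanchfield pairing, the analogue of Theorem~\ref{thm:Main} is due to Friedl and Powell~\cite[Corollary 1.2]{FP}.
Our contribution is to show that cutting the fundamental cycle replaces the whole of the argument outlined above.

\subsection*{Organisation}
Section~\ref{sec:Prelim} sets up the definitions, and Section~\ref{sec:Proof} contains the entire proof of Theorem~\ref{thm:Main}.
Section~\ref{sec:Other}, which is not used in that proof, checks that the formula holds for each of the four versions of the pairing considered in~\cite{CN}.
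No result of~\cite{CN} is used anywhere.

\section{Preliminaries}
\label{sec:Prelim}

Manifolds are connected and oriented, and chains are singular.
A \emph{unitary representation} of a group is a finite dimensional $\F$-vector space $M$ with a non-singular Hermitian form $b$ and a right action of the group by isometries.

\subsection{Twisted chains and the intersection form}
\label{sub:Twisted}
We first record the chain-level formulas that we need.
\medbreak

Let $Y$ be a manifold with universal cover $\wt Y$, and let $M$ be a unitary representation of $G=\pi_1(Y)$.
Set $C_\bullet(Y;M)=M\otimes_{\Z[G]}C_\bullet(\wt Y)$.
A \emph{cochain} is an $M$-valued function $\alpha$ on the simplices of $\wt Y$ with $\alpha(g\sigma)=\alpha(\sigma)g^{-1}$, and $\delta\alpha=\alpha\circ\partial$.
Cochains are evaluated on chains by $\langle\alpha,m\otimes\sigma\rangle=b(\alpha(\sigma),m)$.
For a $p$-cochain $\alpha$ and an $n$-simplex $\sigma$ of $Y$, choose a lift of $\sigma$, denote its faces by their vertices, and set
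\[ \alpha\cap\sigma=\alpha[0,\dots,p]\otimes[p,\dots,n]. \]
This does not depend on the lift.
For a $1$-cochain $\alpha$ and an integral chain $c$, the Leibniz rule reads
\begin{equation}\label{eq:Leibniz}
\partial(\alpha\cap c)=\delta\alpha\cap c-\alpha\cap\partial c .
\end{equation}
It is checked on one lifted simplex, exactly as for constant coefficients~\cite[p.~240]{Hatcher}.

If $Y=\Sigma$ is a closed surface, then $\cap[\Sigma]\colon H^1(\Sigma;M)\to H_1(\Sigma;M)$ is an isomorphism, by Poincar\'e duality with local coefficients~\cite[Theorem 2.1]{Wall}.
Writing $\PD_\Sigma$ for its inverse, the \emph{twisted intersection form} is
\[ \lambda_{\Sigma,M}(x,y)=\langle\PD_\Sigma(x),y\rangle . \]

\subsection{Fibered $3$-manifolds}
\label{sub:Fibered}
Next, we fix the notation used in the rest of the note.
It follows the conventions of~\cite[Subsection 5.2]{CN}.
\medbreak

Let $\varphi$ be an orientation preserving diffeomorphism of a closed surface $\Sigma$ that fixes a basepoint, and let $\wt\varphi$ be its based lift to $\wt\Sigma$.
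Give $X^\infty=\Sigma\times\R$ the product orientation, and call the second coordinate the \emph{height}.
The fibered manifold $X$ is the quotient of $X^\infty$ by $t(z,r)=(\varphi^{-1}(z),r+1)$.
We also write $t\in\pi_1(X)$ for the deck transformation $(z,r)\mapsto(\wt\varphi^{-1}(z),r+1)$ of $\wt\Sigma\times\R$.

Let $M$ be a unitary representation of $\pi_1(X)$, and restrict it to the normal subgroup $\pi_1(X^\infty)=\pi_1(\Sigma)$.
The action of $t$ on $C_\bullet(X^\infty;M)$ and the automorphism $\varphi_M$ of $C_\bullet(\Sigma;M)$ are given by
\[ t\cdot(m\otimes c)=mt^{-1}\otimes tc,\qquad \varphi_M^{-1}(m\otimes c)=mt^{-1}\otimes\wt\varphi^{-1}(c). \]
Identify $\Sigma$ with $\Sigma\times\{0\}$.
The inclusion is a homotopy equivalence, so it induces isomorphisms $\iota$ in twisted homology and $\iota^*$ in twisted cohomology.
The inverse of $\iota$ is induced by the projection to $\Sigma$, which sends $t\cdot\iota(m\otimes c)$ to $\varphi_M^{-1}(m\otimes c)$.
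Thus
\begin{equation}\label{eq:Monodromy}
t\cdot\iota(x)=\iota\big(\varphi_M^{-1}(x)\big)\qquad\text{for } x\in H_1(\Sigma;M).
\end{equation}

\subsection{The twisted Milnor pairing}
\label{sub:Milnor}
The pairing is built from a connecting map and a fundamental class, which we describe in turn.
\medbreak

Write $C_\bullet=C_\bullet(X^\infty;M)$.
Let $C^{\lf}_\bullet$ be the complex of \emph{locally finite} twisted chains: possibly infinite sums in which each compact subset of $X^\infty$ meets only finitely many simplices.
Let $C^+_\bullet$ and $C^-_\bullet$ be the subcomplexes of chains whose height is bounded below and above, respectively.
These are the inverse limits of~\cite[Definition 4.4]{CN}, written out.
The sequence
\begin{equation}\label{eq:Ends}
0\to C_\bullet\xrightarrow{\ c\,\mapsto\,(c,c)\ }C^-_\bullet\oplus C^+_\bullet\xrightarrow{\ (c_-,c_+)\,\mapsto\,c_+-c_-\ }C^{\lf}_\bullet\to0
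\end{equation}
is exact.
Indeed, since $\Sigma$ is compact, a locally finite chain of bounded height is finite, and any locally finite chain splits as required when its simplices are sorted by whether they meet $\Sigma\times[0,\infty)$.
The connecting map $\beta\colon H_2^{\lf}(X^\infty;M)\to H_1(X^\infty;M)$ is therefore given by
\begin{equation}\label{eq:Beta}
\beta[z]=[\partial z_+]\qquad\text{whenever } z=z_-+z_+\text{ with } z_\pm\in C_2^\pm .
\end{equation}

\begin{construction}\label{cons:Fundamental}
The \emph{fundamental class} $[X^\infty]\in H_3^{\lf}(X^\infty;\Z)$ is represented by the sum of all lifts of a fundamental cycle of $X$.
Summing lifts is a chain map, so any fundamental cycle will do.
Let $s$ be a fundamental cycle of $\Sigma$, and let $w$ be a relative fundamental cycle of $\Sigma\times[0,1]$.
Since $s$ and $ts$ are fundamental cycles of the two boundary components, we can add chains in the boundary to $w$ so that
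\[ \partial w=ts-s. \]
The image $\overline w$ of $w$ in $X$ is then a fundamental cycle, and $[X^\infty]$ is represented by $\xi=\sum_{n\in\Z}t^nw$.
\end{construction}

The cap product replaces each simplex by a face.
It therefore extends to locally finite chains, preserves bounds on the height, and still satisfies~\eqref{eq:Leibniz}.

\begin{definition}\label{def:Milnor}
Let $D\colon H^1(X^\infty;M)\to H_1(X^\infty;M)$ be the map $\alpha\mapsto\beta(\alpha\cap[X^\infty])$.
If $D$ is bijective, the \emph{twisted Milnor pairing} on $H_1(X^\infty;M)$ is
\[ \mu_{X,M}(u,v)=\langle D^{-1}(u),v\rangle. \]
\end{definition}

This is~\cite[Definition 4.19]{CN}, where $D^{-1}$ is written as $(\cap[X^\infty])^{-1}\circ\beta^{-1}$.

\section{Cutting the fundamental cycle}
\label{sec:Proof}

In this section, we compute $D$ and read off the theorem.

\begin{lemma}\label{lem:Cut}
For every $\alpha\in H^1(X^\infty;M)$, we have $D(\alpha)=\iota\big(\iota^*\alpha\cap[\Sigma]\big)$.
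\end{lemma}
\begin{proof}
Write $\xi=\xi_-+\xi_+$, where $\xi_-=\sum_{n<0}t^nw$ and $\xi_+=\sum_{n\geq0}t^nw$.
The boundary of $\xi_+$ telescopes to $\partial\xi_+=-s$.
Represent $\alpha$ by a cocycle of the same name.
Then $\alpha\cap\xi_\pm$ lies in $C_2^\pm$, so~\eqref{eq:Beta} and~\eqref{eq:Leibniz} give
\[ D(\alpha)=[\partial(\alpha\cap\xi_+)]=[-\alpha\cap\partial\xi_+]=[\alpha\cap s]=\iota\big(\iota^*\alpha\cap[\Sigma]\big). \qedhere \]
\end{proof}

\begin{theorem}\label{thm:Main}
Let $X$ be a closed fibered $3$-manifold with fiber $\Sigma$ and monodromy $\varphi$, and let $M$ be a unitary representation of $\pi_1(X)$.
Then $\mu_{X,M}$ is defined, and for all $x,y\in H_1(\Sigma;M)$ and $k,l\in\Z$,
\[ \mu_{X,M}\big(t^k\iota(x),t^l\iota(y)\big)=\lambda_{\Sigma,M}\big(\varphi_M^{-k}(x),\varphi_M^{-l}(y)\big). \]
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:Cut}, $D$ is the composite of the isomorphisms $\iota^*$, $\cap[\Sigma]$ and $\iota$.
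Hence $D$ is bijective, and $\alpha=D^{-1}(\iota(x))$ satisfies $\iota^*\alpha=\PD_\Sigma(x)$.
It follows that
\[ \mu_{X,M}(\iota(x),\iota(y))=\langle\alpha,\iota(y)\rangle=\langle\iota^*\alpha,y\rangle=\lambda_{\Sigma,M}(x,y). \]
Replace $x$ and $y$ by $\varphi_M^{-k}(x)$ and $\varphi_M^{-l}(y)$, and apply~\eqref{eq:Monodromy}.
\end{proof}

\section{The other definitions of the pairing}
\label{sec:Other}

Conway and Nagel use four versions of the pairing interchangeably.
In this section we check directly that, for fibered $X$, they all agree with Definition~\ref{def:Milnor}, so that Theorem~\ref{thm:Main} applies to each.
We abbreviate $\mu=\mu_{X,M}$.

\subsection{Inverting the two factors separately}
Although we only needed $D^{-1}$, the expression $(\cap[X^\infty])^{-1}\circ\beta^{-1}$ also makes sense, by an Eilenberg swindle.

\begin{lemma}
Both $\beta$ and $\cap[X^\infty]\colon H^1(X^\infty;M)\to H_2^{\lf}(X^\infty;M)$ are bijective.
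\end{lemma}
\begin{proof}
Let $\tau(z,r)=(z,r+1)$ act on chains by $m\otimes c\mapsto m\otimes\tau c$.
The prism operator of the straight homotopy from the identity to $\tau$ changes heights by at most $1$, so it makes $1-\tau$ null-homotopic on $C_\bullet^\pm$.
But $1-\tau$ has the inverse $\sum_{n\geq0}\tau^n$ on $C^+_\bullet$ and the inverse $-\sum_{n<0}\tau^n$ on $C^-_\bullet$.
Both complexes are thus acyclic, and $\beta$ is bijective by~\eqref{eq:Ends}.
So is $\cap[X^\infty]=\beta^{-1}\circ D$.
\end{proof}

\subsection{The cohomological pairing}
We turn to the pairing of Kirk and Livingston, in the form given in~\cite[Definition 4.25]{CN}.
\medbreak

Split a $1$-cocycle $\gamma$ on $X^\infty$ as $\gamma_-+\gamma_+$, where $\gamma_+$ agrees with $\gamma$ on the simplices that meet $\Sigma\times[0,\infty)$ and vanishes on the others.
Then $\delta\gamma_+=-\delta\gamma_-$ has compact support.
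It represents the image of $\gamma$ under the connecting map $H^1(X^\infty;M)\to H^2_{\cs}(X^\infty;M)$, with the sign convention of~\eqref{eq:Beta}.
Take cup products with values in $\F$, by applying $b$ to the values on the front and back faces.
The \emph{cohomological pairing} on $H^1(X^\infty;M)$ is
\[ \mu^\cup(\alpha,\gamma)=(\alpha\cup\delta\gamma_+)(\xi). \]
It is transported to homology by the connecting map followed by duality, that is, by $\gamma\mapsto[\delta\gamma_+\cap\xi]$.

\begin{proposition}\label{prop:Cohomological}
We have $[\delta\gamma_+\cap\xi]=D(\gamma)$ and $\mu^\cup(\alpha,\gamma)=\mu(D(\alpha),D(\gamma))$.
\end{proposition}
\begin{proof}
The first claim follows from~\eqref{eq:Beta} and~\eqref{eq:Leibniz}, since $\gamma_\pm\cap\xi\in C_2^\pm$.
For the second, put $\omega_\pm=\alpha\cup\gamma_\pm$, so that $\alpha\cup\delta\gamma_+=-\delta\omega_+=\delta\omega_-$.
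Only finitely many simplices of $\xi_\mp$ have a face on which $\omega_\pm$ is non-zero.
As $\partial\xi_\pm=\mp s$, we obtain
\[ \mu^\cup(\alpha,\gamma)=-\omega_+(\partial\xi_-)+\omega_-(\partial\xi_+)=-(\alpha\cup\gamma)(s). \]
Now consider Steenrod's cup-$1$ product, the $1$-cochain $u(e)=b(\alpha(e),\gamma(e))$.
Since $\alpha$ and $\gamma$ are cocycles, on a $2$-simplex $\sigma$ we have
\[ \delta u(\sigma)=-b(\alpha[0,1],\gamma[1,2])-b(\alpha[1,2],\gamma[0,1])=-(\alpha\cup\gamma)(\sigma)-\langle\alpha,\gamma\cap\sigma\rangle. \]
Evaluating on the cycle $s$ and using Lemma~\ref{lem:Cut} gives
\[ -(\alpha\cup\gamma)(s)=\langle\alpha,\gamma\cap s\rangle=\langle\alpha,D(\gamma)\rangle=\mu(D(\alpha),D(\gamma)).\qedhere \]
\end{proof}

\begin{remark}
One can also apply the connecting map to $\alpha\cup\gamma$ rather than to $\gamma$, as Milnor does.
This gives $\delta\omega_+(\xi)=-\mu^\cup(\alpha,\gamma)$, so the two conventions differ only by an overall sign.
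\end{remark}

\subsection{The pairings defined by power series}
The last two versions are defined on $X$ itself~\cite[Definitions 3.3 and 3.4]{CN}.
To compare them with the first two, we use the explicit maps of Shapiro's lemma, as in~\cite[Subsection 4.3]{CN}.
\medbreak

Let $\psi\colon\pi_1(X)\to\Z$ be induced by the fibration, so that $\psi(t)=1$.
Regard a two-sided power series with coefficients in $M$ as a sequence $(m_n)_{n\in\Z}$.
These sequences form a module $M(\Gamma)$, with action $(m_n)_n\cdot g=(m_{n-\psi(g)}\,g)_n$.
Let $M(\Gamma^+)$ and $M(\Gamma^-)$ consist of the sequences that vanish for $n\ll0$ and for $n\gg0$, respectively, and let $M(\Lambda)$ be their intersection.
The coefficient sequence
\[ 0\to M(\Lambda)\to M(\Gamma^-)\oplus M(\Gamma^+)\to M(\Gamma)\to0, \]
with the signs of~\eqref{eq:Ends}, has connecting maps $\beta^\Gamma$ in homology and $\beta_\Gamma$ in cohomology.
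Pair $M(\Gamma)$ with $M(\Lambda)$ by the constant term $\sum_nb(m_n,m'_n)$ of the product.
With $\wt D=\beta^\Gamma\circ(\cap[X])$, the two pairings are
\begin{align*}
\wt\mu(u,v)&=\langle\wt D^{-1}(u),v\rangle&&\text{on } H_1(X;M(\Lambda)),\\
\wt\mu^\cup(A,B)&=(A\cup\beta_\Gamma B)[X]&&\text{on } H^1(X;M(\Gamma)).
\end{align*}

Define chain maps $S\colon C_\bullet(X;M(\Gamma))\to C^{\lf}_\bullet$ and $\Psi\colon C^\bullet(X^\infty;M)\to C^\bullet(X;M(\Gamma))$ by
\[ S\big((m_n)_n\otimes c\big)=\sum_n m_nt^{-n}\otimes t^nc,\qquad \Psi(\alpha)(\sigma)=\big(\alpha(t^n\sigma)\,t^n\big)_n . \]
The map $\Psi$ is bijective, with inverse given by taking the entry of index $0$.
The map $S$ restricts to a $t$-equivariant isomorphism $C_\bullet(X;M(\Lambda))\to C_\bullet$, whose inverse places the coefficient at index $0$.

\begin{proposition}
The map $S$ is an isometry from $\wt\mu$ to $\mu$, and $\Psi$ is an isometry from $\mu^\cup$ to $\wt\mu^\cup$.
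\end{proposition}
\begin{proof}
Substituting the formulas and using the invariance of $b$, we find
\[ S(\Psi\alpha\cap\overline w)=\alpha\cap\xi,\qquad \langle\Psi\alpha,v\rangle=\langle\alpha,Sv\rangle,\qquad (\Psi\alpha\cup\Psi\eta)(\overline w)=(\alpha\cup\eta)(\xi), \]
for $v\in C_1(X;M(\Lambda))$ and for $2$-cochains $\eta$ of compact support.
As $S$ sends $C_\bullet(X;M(\Gamma^\pm))$ into $C^\pm_\bullet$, it intertwines $\beta^\Gamma$ and $\beta$.
The first identity then gives $S\wt D\Psi=D$.
So $\wt D$ is bijective, and the second identity gives $\wt\mu(u,v)=\mu(Su,Sv)$.
Finally, $\Psi\gamma_\pm$ takes values in $M(\Gamma^\pm)$, so $\beta_\Gamma[\Psi\gamma]=[\Psi\delta\gamma_+]$.
The third identity now gives $\wt\mu^\cup(\Psi\alpha,\Psi\gamma)=\mu^\cup(\alpha,\gamma)$.
\end{proof}

\end{document}
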